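# A Tight Combinatorial Characterization of the Height Profile of Analog Error-Correcting Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ability of a linear $[n,k,d]$ code over $\mathbb R$ to handle outlying errors is governed by its $m$-heights. Roth, Zhu, Yuan, Siegel, and Jiang expressed the $m$-height as a maximum over up to $2^{k-1}\binom nk$ codewords, and as a maximum of $m\binom nm$ linear programs. We show that for every code and every $1\le m<d$, it is a maximum over an explicit list of exactly $N_m=n\binom{k+m-2}{m-1}$ terms, which can be generated with at most $mN_m$ linear programs. The list contains every strict local maximum of the $m$-height. Its size is optimal in this respect: there are codes with exactly $N_m$ such maxima whenever $k$ and $n-k$ exceed a constant times $m\log^2n$. We also give reductions from satisfiability that match the exponent of the running time, and an approximation scheme whose number of linear programs is bounded independently of $k$.

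**Index Terms.** Fault-tolerant computing, hyperplane arrangements, linear codes over the real field, linear programming, vector–matrix multiplication.

## I. Introduction

An analog vector–matrix multiplier adds a small error to each of its outputs and, occasionally, a large error to a few of them. Roth [1] proposed to protect such a device by making its output a codeword of a linear $[n,k,d]$ code $\mathcal C$ over $\mathbb R$. Suppose that errors of magnitude up to $\delta$ are ignored, while those above $\Delta$ must be handled. He proved that $\tau$ errors can be located, and $\sigma$ more detected, exactly when $\Delta/\delta\ge2(\mathsf h_{2\tau+\sigma}(\mathcal C)+1)$, where $\mathsf h_m(\mathcal C)$ is the $m$-height of the code. Evaluating a code therefore amounts to computing its heights. This work studies how many codewords must be examined to do so.

We first fix the notation, which follows [2]. Write $[n\rangle=\{0,1,\dots,n-1\}$, and $\overline{\mathcal S}=[n\rangle\setminus\mathcal S$ for $\mathcal S\subseteq[n\rangle$. Throughout, $\mathcal C$ has dimension $k\ge1$, redundancy $r=n-k$, and generator matrix $G=(\mathbf g_0\ \dots\ \mathbf g_{n-1})$. The columns of a matrix $G$ that are indexed by $\mathcal I$ form the submatrix $(G)_{\mathcal I}$. We denote by $\Upsilon(\mathcal C)$ the family of $k$-subsets $\mathcal I$ for which $(G)_{\mathcal I}$ is nonsingular, and we let
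$$
\mathcal C|_{\overline{\mathcal S}}=\{\mathbf c\in\mathcal C:\ |c_\ell|\le1\text{ for all }\ell\notin\mathcal S\}.
$$

Let $1\le m<d$. The *$m$-height* $\mathsf h_m(\mathbf c)$ of a nonzero codeword is the largest magnitude of its entries divided by the $(m+1)$st largest. The codeword is *normalized* if the latter magnitude is $1$. The maximum of $\mathsf h_m(\mathbf c)$ over the code is $\mathsf h_m(\mathcal C)$, and the codewords that attain it are *$m$-extremal*. Directly from the definition,
$$
\|\mathbf c\|_\infty\le\mathsf h_m(\mathbf c)\qquad\text{for all nonzero }\mathbf c\in\mathcal C|_{\overline{\mathcal S}}\text{ with }|\mathcal S|\le m. \tag{1}
$$
We call $\mathbf c$ an *$m$-peak* if it is a strict local maximum, that is, if $\mathsf h_m(\mathbf x)<\mathsf h_m(\mathbf c)$ for all codewords $\mathbf x$ near $\mathbf c$ that are not multiples of $\mathbf c$. Peaks are counted up to scalar multiples.

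Jiang [3] was the first to compute heights by linear programming. Roth, Zhu, Yuan, Siegel, and Jiang [2] reduced the number of linear programs to $m\binom nm$. Their main results [2, Thms. 5 and 8] are the finite characterizations
$$
\mathsf h_m(\mathcal C)=\max_{\mathcal I\in\Upsilon(\mathcal C)}\ \max_{\mathbf u\in\{\pm1\}^k}\mathsf h_m\bigl(\mathbf u(G)_{\mathcal I}^{-1}G\bigr)
=\max_{|\mathcal S|=m}\ \max_{i\in\mathcal S}\ \min_{\mathcal I\in\Upsilon(\mathcal C),\ \mathcal I\subseteq\overline{\mathcal S}}\bigl\|(G)_{\mathcal I}^{-1}\mathbf g_i\bigr\|_1, \tag{2}
$$
which have up to $2^{k-1}\binom nk$ and $m\binom nr\binom rm$ terms, respectively. Later papers determine the heights of particular codes [4] and prove lower bounds on the heights for $m\le2$; see [5], [6], and the work of Li et al. described in [6]. We know of no later improvement of (2).

In Section II we assign a *level* to each pair $(i,\mathcal I)$ with $\mathcal I\in\Upsilon(\mathcal C)$ and $i\notin\mathcal I$. Our main result, Theorem 4, states that $\mathsf h_m(\mathcal C)$ is the maximum of $\|(G)_{\mathcal I}^{-1}\mathbf g_i\|_1$ over the pairs of level $m$, and that every code has exactly
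$$
N_m=n\binom{k+m-2}{m-1}
$$
such pairs. For fixed $k$ and $m$ this is linear in $n$, whereas the three counts above have orders $n^m$, $n^k$, and $n^{k+m}$. The methods of this section are adapted from the theory of linear programs with few violated constraints. The count follows Clarkson [7] and Gärtner and Welzl [8], and the enumeration follows Matoušek [9].

In Section III we show that $N_m$ cannot be lowered, by constructing codes with $N_m$ peaks. This is exact when $k$ and $r$ are at least a constant times $m\log^2 n$, and asymptotically exact in $n$ for every $k\ge4$ and every $m$. For the remaining parameters we determine the largest number of peaks only within a factor of $n$.

Section IV considers arbitrary algorithms. Both for fixed $m$ and for a fixed ratio $m/k$, we show that a running time with a smaller exponent than that of $N_m$ would beat exhaustive search for satisfiability. We then show that approximating the height can be much cheaper.

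## II. Height via levels

The idea is that the first expression in (2) needs only one sign vector $\mathbf u$ for each pair $(i,\mathcal I)$, and that each pair is needed for only one value of $m$.

### A. The level of a pair

For $\mathcal I\in\Upsilon(\mathcal C)$, let $\mathbf a_j=(a_{j,\ell})_{\ell\in[n\rangle}$, $j\in\mathcal I$, be the rows of $(G)_{\mathcal I}^{-1}G$. Every codeword satisfies $\mathbf c=\sum_{j\in\mathcal I}c_j\mathbf a_j$.

Structured codes have many ties, which we break by the usual lexicographic perturbation. For $\varepsilon>0$, put
$$
b_\ell=1+\varepsilon^{\ell+1},\qquad f_i(\mathbf c)=c_i+\sum_{\ell\in[n\rangle}\varepsilon^{\ell+1}c_\ell .
$$
Consider, over all $i$ and $\mathcal I$, the polynomials in $\varepsilon$
$$
f_i(\mathbf a_j)\quad(j\in\mathcal I),\qquad\qquad b_\ell-\sum_{j\in\mathcal I}u_jb_ja_{j,\ell}\quad(\ell\notin\mathcal I,\ \mathbf u\in\{\pm1\}^{\mathcal I}). \tag{3}
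$$
None is identically zero, since the coefficient of $\varepsilon^{j+1}$ in the first, and of $\varepsilon^{\ell+1}$ in the second, is $1$. Fix $\varepsilon_0>0$ such that none has a root in $(0,\varepsilon_0]$. From now on, $\varepsilon$ lies in this interval.

A *pair* will mean $(i,\mathcal I)$ with $\mathcal I\in\Upsilon(\mathcal C)$ and $i\notin\mathcal I$. Given a pair, let $s_j=\operatorname{sgn}f_i(\mathbf a_j)$ and define
$$
\mathbf c(i,\mathcal I)=\sum_{j\in\mathcal I}s_j\mathbf a_j,\qquad
\mathbf x(i,\mathcal I)=\sum_{j\in\mathcal I}s_jb_j\mathbf a_j,\qquad
\mathcal V(i,\mathcal I)=\{i\}\cup\{\ell:|x_\ell(i,\mathcal I)|>b_\ell\}.
$$
The signs $s_j$ and the set $\mathcal V(i,\mathcal I)\subseteq\overline{\mathcal I}$ do not depend on $\varepsilon$. The *level* of the pair is $|\mathcal V(i,\mathcal I)|$. Letting $\varepsilon\to0$ shows that $\mathbf c=\mathbf c(i,\mathcal I)$ and $\mathcal V=\mathcal V(i,\mathcal I)$ satisfy
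$$
c_i=\|(G)_{\mathcal I}^{-1}\mathbf g_i\|_1,\qquad |c_\ell|\le1\ \ (\ell\notin\mathcal V),\qquad |c_\ell|\ge1\ \ (\ell\in\mathcal V\setminus\{i\}). \tag{4}
$$

*Remark 1.* When there are no ties, the perturbation can be ignored. Then $\mathbf c(i,\mathcal I)$ is the codeword whose entries on $\mathcal I$ are the signs of $(G)_{\mathcal I}^{-1}\mathbf g_i$, as in [2, Cor. 9]. The level is one more than the number of positions $\ell\ne i$ where this codeword has magnitude above $1$.

For $i\in\mathcal S$ and $|\mathcal S|<d$, consider the linear program
$$
\mathrm{LP}(i,\mathcal S):\qquad\text{maximize } f_i(\mathbf c)\text{ over }\mathbf c\in\mathcal C,\text{ subject to }|c_\ell|\le b_\ell\text{ for all }\ell\notin\mathcal S,
$$
and denote its value by $\mathrm{opt}(i,\mathcal S)$. We say that the pair $(i,\mathcal I)$ *serves* $\mathcal S$ if $\mathcal V(i,\mathcal I)\subseteq\mathcal S\subseteq\overline{\mathcal I}$.

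**Lemma 1.** *Let $i\in\mathcal S$ and $|\mathcal S|<d$. There is exactly one $\mathcal I$ such that $(i,\mathcal I)$ serves $\mathcal S$. The codeword $\mathbf x(i,\mathcal I)$ is the unique optimum of $\mathrm{LP}(i,\mathcal S)$, and its tight constraints are exactly those indexed by $\mathcal I$. Moreover, $\mathbf c(i,\mathcal I)$ maximizes $c_i$ over $\mathcal C|_{\overline{\mathcal S}}$.*

*Proof.* Since $|\mathcal S|<d$, the matrix $(G)_{\overline{\mathcal S}}$ has rank $k$. The feasible region is thus a polytope, and it has an optimal vertex. This vertex equals $\sum_{j\in\mathcal I}u_jb_j\mathbf a_j$ for some signs $u_j$ and some $\mathcal I\in\Upsilon(\mathcal C)$ disjoint from $\mathcal S$. No constraint outside $\mathcal I$ is tight there, as the polynomials (3) do not vanish. If $u_j\ne s_j$ for some $j$, a small step in the direction $s_j\mathbf a_j$ would stay feasible and increase $f_i$. So the vertex is $\mathbf x(i,\mathcal I)$, and its feasibility means that $(i,\mathcal I)$ serves $\mathcal S$.

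Conversely, suppose that $(i,\mathcal I)$ serves $\mathcal S$. Then $\mathbf x(i,\mathcal I)$ is feasible, and every feasible $\mathbf c$ satisfies
$$
f_i(\mathbf c)=\sum_{j\in\mathcal I}c_jf_i(\mathbf a_j)\le\sum_{j\in\mathcal I}b_j|f_i(\mathbf a_j)|,
$$
with equality if and only if $\mathbf c=\mathbf x(i,\mathcal I)$. Hence the optimum is unique, and its tight constraints determine $\mathcal I$.

Finally, every $\mathbf c\in\mathcal C|_{\overline{\mathcal S}}$ satisfies
$$
c_i=\sum_{j\in\mathcal I}c_ja_{j,i}\le\|(G)_{\mathcal I}^{-1}\mathbf g_i\|_1. \tag{5}
$$
By (4), the codeword $\mathbf c(i,\mathcal I)$ lies in $\mathcal C|_{\overline{\mathcal S}}$ and attains equality. ∎

The next lemma shows that the number of pairs of a given level does not depend on the code.

**Lemma 2.** *For $i\in[n\rangle$ and $1\le m<d$, exactly $\binom{k+m-2}{m-1}$ pairs $(i,\mathcal I)$ have level $m$.*

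*Proof.* Let $\nu_t$ be the number of pairs $(i,\mathcal I)$ of level $t$. For $t\le m$, such a pair serves $\binom{r-t}{m-t}$ subsets of size $m$. By Lemma 1,
$$
\sum_{t=1}^m\nu_t\binom{r-t}{m-t}=\binom{n-1}{m-1},\qquad 1\le m<d.
$$
This system is triangular with unit diagonal, so its solution is unique. Comparing the coefficients of $\xi^{m-1}$ in $(1-\xi)^{-k}(1-\xi)^{-(r-m+1)}=(1-\xi)^{-(n-m+1)}$ shows that $\nu_t=\binom{k+t-2}{t-1}$ solves it. ∎

**Lemma 3.** *Let $(i,\mathcal I)$ be a pair, and let $\mathcal S'$ be a subset of size less than $d$ that contains $\mathcal V(i,\mathcal I)$ and intersects $\mathcal I$. Then $\mathrm{opt}(i,\mathcal S')>f_i(\mathbf x(i,\mathcal I))$.*

*Proof.* The codeword $\mathbf x(i,\mathcal I)$ is feasible for $\mathrm{LP}(i,\mathcal S')$, and fewer than $k$ constraints of that program are tight at it. By Lemma 1, it is not optimal. ∎

### B. The characterization

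Let $\mathcal K_m$ denote the set of pairs of level $m$.

**Theorem 4.** *Let $\mathcal C$ be a linear $[n,k,d]$ code over $\mathbb R$ with generator matrix $G$, and let $1\le m<d$.*

*(i) $|\mathcal K_m|=N_m=n\binom{k+m-2}{m-1}$.*

*(ii) We have*
$$
\mathsf h_m(\mathcal C)=\max_{(i,\mathcal I)\in\mathcal K_m}\bigl\|(G)_{\mathcal I}^{-1}\mathbf g_i\bigr\|_1, \tag{6}
$$
*and $\mathbf c(i,\mathcal I)$ is $m$-extremal for every maximizing pair.*

*(iii) Suppose that $\mathbf y$ is an $m$-peak, or that $\mathcal C$ is MDS and $\mathbf y$ is $m$-extremal. Then for each $i$ with $|y_i|=\|\mathbf y\|_\infty$, there is a pair $(i,\mathcal I)\in\mathcal K_m$ such that $\mathbf y$ is a multiple of $\mathbf c(i,\mathcal I)$.*

*Proof.* Part (i) is Lemma 2.

(ii) By (1) and (4), every pair in $\mathcal K_m$ satisfies
$$
\|(G)_{\mathcal I}^{-1}\mathbf g_i\|_1\le\mathsf h_m(\mathbf c(i,\mathcal I))\le\mathsf h_m(\mathcal C).
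$$
It remains to find a pair for which equality holds. Let $\mathbf y$ be a normalized $m$-extremal codeword, with its sign and $i$ chosen so that $y_i=\mathsf h_m(\mathcal C)$. Among the $m$-subsets that contain $i$, let $\mathcal S$ maximize $\mathrm{opt}(i,\mathcal S)$, and let $(i,\mathcal I)$ serve $\mathcal S$.

If this pair had level below $m$, some $m$-subset would contain $\mathcal V(i,\mathcal I)$ and intersect $\mathcal I$. By Lemma 3, this would contradict the choice of $\mathcal S$. Hence $(i,\mathcal I)\in\mathcal K_m$.

The codeword $\mathbf y$ is feasible for one of the programs over which we maximized, so $f_i(\mathbf x(i,\mathcal I))\ge f_i(\mathbf y)$. There are finitely many sets $\mathcal I$, so one of them is obtained along a sequence $\varepsilon\to0$. In the limit, (4) gives $\|(G)_{\mathcal I}^{-1}\mathbf g_i\|_1\ge y_i$.

(iii) Scale $\mathbf y$ so that it is normalized and $y_i=\mathsf h_m(\mathbf y)$. The set $\mathcal T=\{i\}\cup\{\ell:|y_\ell|>1\}$ has at most $m$ elements. We claim that for every $m$-subset $\mathcal S\supseteq\mathcal T$, the codeword $\mathbf y$ is the only maximizer of $c_i$ over $\mathcal C|_{\overline{\mathcal S}}$.

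Suppose first that $\mathbf y$ is an $m$-peak, and let $\mathbf x\in\mathcal C|_{\overline{\mathcal S}}$ satisfy $x_i\ge y_i$. By (1), every point of the segment from $\mathbf y$ to $\mathbf x$ has $m$-height at least $\mathsf h_m(\mathbf y)$. Thus $\mathbf x=\lambda\mathbf y$ with $\lambda\ge1$. Since $\mathbf y$ has an entry of magnitude $1$ outside $\mathcal S$, we get $\lambda=1$.

Suppose next that $\mathcal C$ is MDS and $\mathbf y$ is $m$-extremal. Then $\mathbf y$ is a maximizer by (1). All the coefficients $a_{j,i}$ in (5) are nonzero, so the maximizer is unique. This proves the claim.

Now let $\mathcal S$ maximize $\mathrm{opt}(i,\mathcal S)$ among the $m$-subsets that contain $\mathcal T$, and let $(i,\mathcal I)$ serve it. Lemma 1 and the claim give $\mathbf c(i,\mathcal I)=\mathbf y$, so $\mathcal T\subseteq\mathcal V(i,\mathcal I)$ by (4). Lemma 3 then shows, as in part (ii), that the level is $m$. ∎

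The number of terms in (6) never exceeds any of the counts in [2]. Indeed, since $k+m\le n$,
$$
N_m\le n\binom{n-1}{k-1}\le2^{k-1}\binom nk\qquad\text{and}\qquad N_m\le n\binom{n-1}{m-1}=m\binom nm\le m\binom nr\binom rm .
$$

*Example 1.* For the $[10,3]$ dual dodecahedral code and $m=2$, the counts for (2) are $480$ and $5040$, while $N_2=30$. According to [2, §IV], this MDS code has fifteen $2$-extremal codewords up to scaling, each with two entries of largest magnitude. By Theorem 4(iii), they account for all $30$ pairs in $\mathcal K_2$.

### C. Listing the pairs

The set $\mathcal K_m$ can be generated without going through $\Upsilon(\mathcal C)$.

**Theorem 5.** *For $1\le m<d$, the sets $\mathcal K_1,\dots,\mathcal K_m$, and hence the heights $\mathsf h_1(\mathcal C),\dots,\mathsf h_m(\mathcal C)$, can be found by solving $n+(m-1)N_m$ programs $\mathrm{LP}(i,\mathcal S)$. For a rational matrix $G$ of bit length $L$, this takes time $N_m\cdot L^{O(1)}$.*

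*Proof.* By Lemma 1, solving $\mathrm{LP}(i,\mathcal S)$ reveals the pair that serves $\mathcal S$. The $n$ programs $\mathrm{LP}(i,\{i\})$ thus give $\mathcal K_1$. Given $\mathcal K_t$ with $t<m$, we solve $\mathrm{LP}(i,\mathcal V(i,\mathcal I)\cup\{j\})$ for all $(i,\mathcal I)\in\mathcal K_t$ and $j\in\mathcal I$, and keep the distinct pairs of level $t+1$ that result.

To see that no pair is missed, let $(i,\mathcal I')\in\mathcal K_{t+1}$ and $\mathcal V'=\mathcal V(i,\mathcal I')$. Choose $j\in\mathcal V'\setminus\{i\}$ that maximizes $\mathrm{opt}(i,\mathcal V'\setminus\{j\})$, and let $(i,\mathcal I)$ serve $\mathcal V'\setminus\{j\}$. This pair has level at most $t$, so $\mathcal I\ne\mathcal I'$. It follows that $j\in\mathcal I$, since otherwise both pairs would serve $\mathcal V'$.

If some $\ell\in\mathcal V'\setminus\{j\}$ were missing from $\mathcal V(i,\mathcal I)$, then Lemma 3, applied to $\mathcal V'\setminus\{\ell\}$, would contradict the choice of $j$. Hence $(i,\mathcal I)\in\mathcal K_t$ and $\mathcal V'=\mathcal V(i,\mathcal I)\cup\{j\}$, so $(i,\mathcal I')$ is found.

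The number of programs is
$$
n+k\sum_{t=1}^{m-1}N_t=n+kn\binom{k+m-2}{k}=n+(m-1)N_m .
$$
If $G$ is rational, scale it to be integral. After multiplication by $\det(G)_{\mathcal I}$, the polynomials (3) have integer coefficients of $L^{O(1)}$ bits. By Cauchy's bound on roots we may take $\varepsilon=2^{-L^{O(1)}}$, and each program is then solvable in polynomial time. ∎

*Example 2.* For $n=100$, $k=10$, and $m=4$, the smaller count for (2) is about $8.9\cdot10^{15}$, while $N_4=22{,}000$. The number of linear programs drops from $15{,}684{,}900$ to $66{,}100$. When $k$ is close to $n$, Theorem 5 need not save any linear programs; Section IV-B gives an approximate method for that case.

## III. Tightness of the characterization

Any list of candidates that is derived from local optimality conditions must include all the $m$-peaks. For $1\le m\le r$, let $M(n,k,m)$ be the largest number of $m$-peaks of a linear $[n,k,d{>}m]$ code. In this section we compare it with $N_m$.

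Call a position $i$ *dominant* if, for every $m$-subset $\mathcal S$ that contains $i$, every maximizer $\mathbf c$ of $c_i$ over $\mathcal C|_{\overline{\mathcal S}}$ satisfies $c_i>|c_\ell|$ for all $\ell\ne i$.

**Lemma 6.** *If some linear $[n,k,d{>}m]$ code has $D$ dominant positions, then some $[n,k]$ MDS code has at least $(D/n)N_m$ $m$-peaks.*

*Proof.* For $|\mathcal S|=m$, the set $\{\mathbf u:\|\mathbf u(G)_{\overline{\mathcal S}}\|_\infty\le1\}$ is the unit ball of a norm, and it varies continuously with $G$. Limits of maximizers are therefore maximizers, and so dominance survives small changes of $G$. Make such a change so that the code is MDS and
$$
\mathbf u(G)_{\mathcal I}^{-1}\mathbf g_\ell\ne1\qquad\text{for all }\mathcal I\in\Upsilon(\mathcal C),\ \ell\notin\mathcal I,\ \mathbf u\in\{\pm1\}^k .
$$
This is possible because the excluded matrices lie in finitely many proper algebraic sets.

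Let $(i,\mathcal I)\in\mathcal K_m$ with $i$ dominant, and write $\mathbf c=\mathbf c(i,\mathcal I)$ and $\mathcal V=\mathcal V(i,\mathcal I)$. By Lemma 1 with $\mathcal S=\mathcal V$, the entry $c_i$ exceeds the magnitude of every other entry. By (4) and the choice of $G$, the magnitudes of $\mathbf c$ are above $1$ on the $m$ positions of $\mathcal V$, equal to $1$ on $\mathcal I$, and below $1$ elsewhere. Hence, for codewords $\mathbf x$ near $\mathbf c$,
$$
\mathsf h_m(\mathbf x)=\frac{\sum_{j\in\mathcal I}x_ja_{j,i}}{\max_{j\in\mathcal I}|x_j|}\le\sum_{j\in\mathcal I}|a_{j,i}|=\mathsf h_m(\mathbf c).
$$
All the $a_{j,i}$ are nonzero, so equality holds only for multiples of $\mathbf c$. Thus $\mathbf c$ is an $m$-peak. The order of its magnitudes determines $i$ and $\mathcal I$, so different pairs give different peaks. Lemma 2 completes the proof. ∎

**Theorem 7.** *Let $1\le m\le r=n-k$.*

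*(i) Always, $N_m/n\le M(n,k,m)\le N_m$.*

*(ii) If $k\ge4$, then*
$$
M(n,k,m)\ge\Bigl(1-\frac{(m+1)(2\sqrt n+k)}{n}\Bigr)N_m .
$$

*(iii) There is an absolute constant $\gamma$ such that $M(n,k,m)=N_m$ whenever $\min\{k,r\}\ge\gamma\,m\ln^2n$.*

*Proof.* (i) The upper bound follows from Theorem 4. For the lower bound, take an MDS code and multiply $\mathbf g_0$ by a large positive number. For $\mathcal S\ni0$, this does not change the compact set of vectors $\mathbf u$ that maximize $\mathbf u\cdot\mathbf g_0$ subject to $\|\mathbf u(G)_{\overline{\mathcal S}}\|_\infty\le1$, and the maximum is positive. Position $0$ therefore becomes dominant, and Lemma 6 applies.

(ii) Let $q=\lceil\sqrt n\rceil$, and let $P\subseteq\mathbb R^k$ be the product of two regular $(2q)$-gons centered at the origin and the cube $[-1,1]^{k-4}$. This polytope has at least $2q^2\ge n$ antipodal pairs of vertices. It is defined by $F=2q+k-4\le2\sqrt n+k$ inequalities $|\mathbf u\cdot\mathbf p_\ell|\le1$. We may assume that $D=n-(m+1)F$ is positive.

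Select $D$ vertices from distinct antipodal pairs. For each selected vertex $\mathbf v$, take a linear functional that is maximized over $P$ only at $\mathbf v$. Scaling it gives a vector $\mathbf g_{\mathbf v}$ such that
$$
\mathbf v\cdot\mathbf g_{\mathbf v}>1>|\mathbf v'\cdot\mathbf g_{\mathbf v}|\qquad\text{for all vertices }\mathbf v'\ne\pm\mathbf v .
$$
Let $G$ consist of the $D$ columns $\mathbf g_{\mathbf v}$ and of $m+1$ copies of each $\mathbf p_\ell$. It generates an $[n,k,d{>}m]$ code.

Let $\mathcal S$ be an $m$-subset that contains the position of $\mathbf g_{\mathbf v}$. A copy of each $\mathbf p_\ell$ lies outside $\mathcal S$, so the region $\|\mathbf u(G)_{\overline{\mathcal S}}\|_\infty\le1$ is contained in $P$. This region contains $\mathbf v$, which is therefore the only maximizer of $\mathbf u\cdot\mathbf g_{\mathbf v}$ over it. The only entry of $\mathbf vG$ with magnitude above $1$ is $\mathbf v\cdot\mathbf g_{\mathbf v}$. So there are $D$ dominant positions, and Lemma 6 applies.

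(iii) We show in the Appendix that, with positive probability, all $n$ positions of a Gaussian random code are dominant. ∎

*Remark 2.* Some condition on the parameters is needed in part (iii). For example, $M(n,1,m)=1=N_m/n$, so both ends of part (i) are attained.

## IV. Complexity of computing the height

Theorem 7 says nothing about algorithms that avoid listing the peaks. We now give conditional lower bounds for all exact algorithms, and then turn to approximation.

### A. Exact computation

Our reductions pass through linear systems in which a few equations may fail. Such problems are known to be W[1]-hard with respect to the dimension [10]; here we need reductions that preserve the exponent.

A *system* in unknowns $\mathbf x\in\mathbb R^{k-1}$ consists of *hard* inequalities $\lambda(\mathbf x)\ge0$, *soft* equations $\varphi(\mathbf x)=0$, and a nonempty designated subvector $\mathbf y$ of $\mathbf x$. The functions $\lambda$ and $\varphi$ are affine with rational coefficients, and a hard equation stands for two hard inequalities. The system is *$m$-solvable* if some $\mathbf x\in[-1,1]^{k-1}$, in which $\mathbf y$ is a standard unit vector, satisfies all the hard inequalities and violates at most $m-1$ soft equations.

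**Lemma 8.** *From $m$ and a system with $E$ constraints, one can construct a rational generator matrix of an $[n,k,d{>}m]$ code $\mathcal C$ with $n=O(m(k+E))$, such that $\mathsf h_m(\mathcal C)\le2$, with equality if and only if the system is $m$-solvable. The time is polynomial in $m$ and the size of the system.*

*Proof.* Add the hard inequalities $y_j\ge0$ and $\sum_jy_j\le1$, which do not affect solvability. Multiply all constant terms by a new unknown $z$. Scale the resulting linear forms by positive rationals so that $|\lambda|,|\varphi|\le1/2$ on $[-1,1]^k$. Encode $(z,\mathbf x)$ into the following entries:

- $z+y_j$ for every $j$, once each;
- $z+\varphi$ and $z-\varphi$ for every soft equation, once each;
- $z$, every $x_j$, and $z-\lambda$ for every hard inequality, $m+1$ times each.

The last group ensures that the dimension is $k$ and that $d>m$. In a normalized codeword, the entries of that group have magnitude at most $1$, so $(z,\mathbf x)\in[-1,1]^k$. The magnitudes in the first group are then at most $2$, and those in the second at most $3/2$. Hence $\mathsf h_m(\mathcal C)\le2$.

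Suppose that a normalized codeword has $m$-height $2$. After a possible change of sign, $z=y_j=1$ for some $j$. From $|1-\lambda|\le1$ we get all the hard inequalities, so $\mathbf y$ is a unit vector. Each violated soft equation contributes an entry above $1$, in addition to the entry $z+y_j$. Thus at most $m-1$ of them are violated.

Conversely, a solution together with $z=1$ gives a codeword with an entry $2$ and with at most $m$ entries of magnitude above $1$. By (1), its $m$-height is at least $2$. ∎

**Theorem 9.** *Let $0<\eta\le1/2$.*

*(i) Fix $m\ge3$. Suppose that $\mathsf h_m(\mathcal C)$ can be computed in time $O(n^{m-\eta})$ from a rational generator matrix with entries of $O(\log n)$ bits. Then the satisfiability of Boolean circuits with $v$ inputs and $s$ gates can be decided in time $2^{(1-\eta/m)v}(v+s)^{O(1)}$.*

*(ii) Fix a rational $\rho>0$. Suppose that for $m=\lceil\rho k\rceil$, the height $\mathsf h_m(\mathcal C)$ can be computed in time $N_m^{1-\eta}L^{O(1)}$. Then the satisfiability of CNF formulas with $v$ variables and $s$ clauses of arbitrary width can be decided in time $2^{(1-\eta^2/2)v}(v+s)^{O(1)}$.*

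*Both statements hold even if the algorithm works only for codes with $\mathsf h_m(\mathcal C)\le2$.*

*Proof.* (i) We split the inputs into groups, as in [11], and simulate gates by linear inequalities, as in the standard proof that linear programming is P-hard.

Assume that all gates are binary NAND gates. After adding dummy inputs, split the inputs into $m$ groups of $\beta=\lceil v/m\rceil$. Each group gets a block of $2^\beta$ unknowns, one for each assignment to the group. The first block is $\mathbf y$. For each other block, impose the hard equation that its entries sum to $1$, and the soft equations that each entry is $0$. Each of these $m-1$ blocks violates at least one soft equation. In a solution, therefore, all $m$ blocks are unit vectors, and they specify an assignment. The value of each input is a fixed sum of entries of its block.

For each gate, with input values $p$ and $q$, add an unknown $g$ and the hard inequalities
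$$
g\le1,\qquad g\ge1-p,\qquad g\ge1-q,\qquad g\le2-p-q .
$$
For $p,q\in\{0,1\}$, these hold exactly when $g=1-pq$. Finally, require the output to be $1$. The system is $m$-solvable if and only if the circuit is satisfiable.

The code of Lemma 8 has length $n=O(2^{v/m}+s)$. Its generator matrix has entries of $O(\log n)$ bits and can be written in time $n^2\log^{O(1)}n$. Since $m-\eta>2$, the total time is $O(n^{m-\eta})$, as required.

(ii) Choose positive integers $\kappa$ and $\mu$ with $\mu/\kappa=\rho$, and put $w=\binom{\kappa+\mu}{\kappa}$ and $\beta=\lfloor\log_2w!\rfloor$. We have $\beta\ge w(\log_2w-2)$, and $\log_2w$ grows linearly with $\kappa$. So we can fix $\kappa$ large enough that
$$
w\log_2\bigl((\kappa+\mu+1)w\bigr)\le(1+\eta)\beta. \tag{7}
$$

*Step 1: A block that stores $\beta$ bits.* Let $\theta_j=(w+1)^{2^j}$ for $j\in[\kappa+\mu\rangle$. For each of the $w$ subsets $\mathcal J\subseteq[\kappa+\mu\rangle$ of size $\kappa$, let $Q_{\mathcal J}(\xi)=\prod_{j\in\mathcal J}(\xi+\theta_j)$. The $w\kappa$ unknowns of a block are the nonleading coefficients of $w$ monic polynomials $F_0,\dots,F_{w-1}$ of degree $\kappa$. The soft equations are $F_t(-\theta_j)=0$ for all $t$ and $j$, and there is one hard equation,
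$$
\sum_tF_t(0)=\sum_{\mathcal J}Q_{\mathcal J}(0). \tag{8}
$$

A block violates at least $w\mu$ soft equations, with equality exactly when every $F_t$ is some $Q_{\mathcal J}$. The numbers $Q_{\mathcal J}(0)$ are distinct powers of $w+1$. By the uniqueness of expansions in base $w+1$, equation (8) then says that each $Q_{\mathcal J}$ occurs once.

So the block values that satisfy (8) with exactly $w\mu$ violations form a set $X$ of $w!$ integer vectors, all of the same Euclidean norm. For $\mathbf u,\mathbf x\in X$, the integer
$$
\mathbf u\cdot(\mathbf u-\mathbf x)=\|\mathbf u-\mathbf x\|_2^2/2
$$
is $0$ if $\mathbf x=\mathbf u$, and at least $1$ otherwise. Fix a surjection $X\to\{0,1\}^\beta$.

*Step 2: Formulas of width at most $q$.* Store the variables in $p=\lceil v/\beta\rceil$ blocks $\mathbf x_0,\dots,\mathbf x_{p-1}$. A clause involves at most $q$ blocks. For every choice of values $\mathbf u_t\in X$ for these blocks that falsifies the clause, add the hard inequality
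$$
\sum_t\mathbf u_t\cdot(\mathbf u_t-\mathbf x_t)\ge1 .
$$
Within $X^p$, it excludes exactly that choice. There are at most $s(w!)^q$ such inequalities.

Add one dummy unknown to serve as $\mathbf y$. Then $k=pw\kappa+2$ and $m=\lceil\rho k\rceil=pw\mu+\lceil2\rho\rceil$. Add $m-1-pw\mu$ copies of the soft equation $1=0$, and rescale the block unknowns so that $X$ lies in the cube $[-1,1]^{w\kappa}$. In a solution, every block must lie in $X$. Hence the system is $m$-solvable if and only if the formula is satisfiable.

The code of Lemma 8 has $n\le L\le2^{O(q)}(v+s)^{O(1)}$. The usual entropy bounds give $\binom{ta}{tb}\le\bigl((a+1)\binom ab\bigr)^t$. Together with (7), this yields
$$
N_m\le n\binom{k+m}{k}\le n\,v^{O(1)}\binom{pw(\kappa+\mu)}{pw\kappa}\le n\,v^{O(1)}\,2^{(1+\eta)v}.
$$
The assumed algorithm thus decides the formula in time $2^{(1-\eta^2)v+O(q)}(v+s)^{O(1)}$.

*Step 3: Arbitrary width.* We use Schuler's width reduction [12], after deleting tautological clauses and repeated literals. While some clause has more than $q$ literals, select $q$ of them and branch. In one branch, replace the clause by the disjunction of these literals; in the other, set them all to false. A formula is satisfiable if and only if one of its two branches is.

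Any path takes the first branch at most $s$ times and the second at most $v/q$ times. We thus obtain at most $(s+1)^{v/q}$ formulas of width at most $q$. Take $q=\lceil\alpha v\rceil$ for a sufficiently small constant $\alpha>0$. The number of formulas is then polynomial in $s$, and Step 2 gives the stated time. ∎

*Remark 3.* To our knowledge, neither conclusion of Theorem 9 is achieved by any known algorithm. The recently announced refutation of the Exponential Time Hypothesis (see [13]) concerns formulas of bounded width, and we make no assumption about those. Unless the conclusions hold, Theorem 5 has the best exponent for every fixed rational ratio $m/k$. For fixed $m$, its exponent is then best up to an additive constant independent of $m$.

### B. Approximation

The hard instances above have height at most $2$. In contrast, for fixed $m$, a bounded height can be approximated to any fixed accuracy with $O(n)$ linear programs. The method is a pruned search over subsets. Searches of this general kind have been used to verify the null space condition in compressed sensing [14].

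**Theorem 10.** *Let $1\le m<d$, $0<\eta<1$, and $h=\mathsf h_m(\mathcal C)$. Without prior knowledge of $h$, a number in $[(1-\eta)h,\,h]$ can be found by solving at most $mn\,(2h/\eta)^{m-1}$ programs $\mathrm{LP}(i,\mathcal S)$.*

*Proof.* Fix $i$, and consider subsets $\mathcal S\ni i$ of size at most $m$. If $(i,\mathcal I)$ serves $\mathcal S$, let $\mathbf e(\mathcal S)\in\mathbb R^n$ equal $(G)_{\mathcal I}^{-1}\mathbf g_i$ on $\mathcal I$ and zero elsewhere. By Lemma 1 and (1), $\|\mathbf e(\mathcal S)\|_1\le h$.

We assign weights to the subsets in order of size, and call a subset *retained* if its weight is at least $2^{1-m}$. Let $W(\{i\})=1$ and
$$
W(\mathcal S)=\frac1\eta\sum_jW(\mathcal S\setminus\{j\})\,|e_j(\mathcal S\setminus\{j\})|,
$$
where $j$ ranges over the elements of $\mathcal S\setminus\{i\}$ for which $\mathcal S\setminus\{j\}$ is retained. Programs are solved only for retained subsets. The output is the largest $\|\mathbf e(\mathcal S)\|_1$ found, over all $i$.

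By induction, the $t$-subsets have total weight at most $(h/\eta)^{t-1}$. So at most $(2h/\eta)^{m-1}$ of them are retained, which gives the bound on the number of programs.

Suppose that the output is below $(1-\eta)h$. Take an $m$-extremal codeword $\mathbf c\in\mathcal C|_{\overline{\mathcal T}}$ with $|\mathcal T|=m$ and $c_i=\|\mathbf c\|_\infty=h$ for some $i\in\mathcal T$. For this $i$ and every retained $\mathcal S\subseteq\mathcal T$,
$$
h=\sum_je_j(\mathcal S)c_j<(1-\eta)h+h\sum_{j\in\mathcal T\setminus\mathcal S}|e_j(\mathcal S)|,
$$
so the last sum exceeds $\eta$. In particular, $\mathcal T$ is not retained. Also, for each $t<m$, the total weight of the $(t+1)$-subsets of $\mathcal T$ is at least that of its retained $t$-subsets. Since $W(\{i\})=1$, the subsets of $\mathcal T$ that are not retained have total weight at least $1$. But only $2^{m-1}$ subsets of $\mathcal T$ contain $i$, and each unretained one weighs less than $2^{1-m}$. This is a contradiction. ∎

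## Appendix: Proof of Theorem 7(iii)

A vector or matrix is *Gaussian* if its entries are independent standard normal variables. We use three known facts.

- **(G1)** [15, Cor. 5.35] For $p\ge q$, all singular values of a $p\times q$ Gaussian matrix are within $\sqrt q+t$ of $\sqrt p$, except with probability at most $2e^{-t^2/2}$.
- **(G2)** [15, Prop. 5.34] A $\Lambda$-Lipschitz function of a Gaussian vector is within $t$ of its mean, except with probability at most $2e^{-t^2/(2\Lambda^2)}$.
- **(G3)** [16, Lemma 2.1, applied to the unit sphere] There is an absolute constant $\gamma_0\in(0,1)$ such that for $q\le\gamma_0p$, a $q\times p$ Gaussian matrix $B$ satisfies
$$
0.95\le\frac{\|\mathbf vB\|_1}{\sqrt{2/\pi}\;p\,\|\mathbf v\|_2}\le1.05\qquad\text{for all }\mathbf v\ne\mathbf 0,
$$
except with probability at most $2e^{-\gamma_0p}$.

By Lemma 6, it suffices to find a code with $d>m$ in which all positions are dominant. As in Dvoretzky's theorem, the reason is that the projection of $\mathcal C|_{\overline{\mathcal S}}$ on $\mathcal S$ is nearly round. Fix an $m$-subset $\mathcal S$. We show that, except with probability less than $n^{-m}$, it supports no nonzero codeword and the dominance condition holds for all $i\in\mathcal S$. A union bound over $\mathcal S$ then finishes the proof. The constant $\gamma$ is taken sufficiently large, which also makes $n$ large.

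*Case 1: $r\le\gamma_0n/2$.* Let $\mathcal C$ have a Gaussian $r\times n$ parity-check matrix $H$. Note that $r\le\gamma_0(n-m)$. By (G1) and (G3), except with probability $e^{-\Omega(r)}<n^{-m}$, the singular values of $(H)_{\mathcal S}$ lie in $[0.95\sqrt r,\,1.05\sqrt r]$ and $(H)_{\overline{\mathcal S}}$ satisfies the inequalities in (G3). In particular, $\mathcal S$ supports no nonzero codeword.

The set $Z=\{(H)_{\overline{\mathcal S}}\,\mathbf y:\|\mathbf y\|_\infty\le1\}$ has support function $\mathbf v\mapsto\|\mathbf v(H)_{\overline{\mathcal S}}\|_1$. It therefore lies between the Euclidean balls of radii $0.95R$ and $1.05R$ about the origin, where $R=\sqrt{2/\pi}\,(n-m)$. The projection of $\mathcal C|_{\overline{\mathcal S}}$ on $\mathcal S$ is $\{\mathbf x:(H)_{\mathcal S}\,\mathbf x\in Z\}$, so it lies between the balls of radii
$$
R_0=\frac{19R}{21\sqrt r}>1\qquad\text{and}\qquad\Bigl(\frac{21}{19}\Bigr)^2R_0<\sqrt2\,R_0 .
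$$
A maximizer of $c_i$ thus has $c_i\ge R_0>1$. For $j\in\mathcal S\setminus\{i\}$ it satisfies $c_i^2+c_j^2<2R_0^2$, and hence $|c_j|<c_i$.

*Case 2: $r>\gamma_0n/2$.* Let $G$ be Gaussian. Since $m\le r/2$,
$$
\sqrt{n-m}-\sqrt k\ge\frac{r-m}{2\sqrt n}\ge\frac{\gamma_0\sqrt n}8 .
$$
By (G1), except with probability $ne^{-\Omega(k)}$, the least singular value of $(G)_{\overline{\mathcal S}}$ is at least $\gamma_0\sqrt n/16$, and its columns have norm at most $2\sqrt k$. Condition on such a matrix $(G)_{\overline{\mathcal S}}$. It has rank $k$, so $\mathcal S$ supports no nonzero codeword. Define
$$
\psi(\mathbf g)=\max\{\mathbf u\cdot\mathbf g:\ \|\mathbf u(G)_{\overline{\mathcal S}}\|_\infty\le1\}.
$$
Every feasible $\mathbf u$ has norm at most $16/\gamma_0$, so $\psi$ is $(16/\gamma_0)$-Lipschitz.

Taking $\mathbf u$ proportional to $\mathbf g$ gives $\psi(\mathbf g)\ge\|\mathbf g\|_2^2/\|\mathbf g^\top(G)_{\overline{\mathcal S}}\|_\infty$. For a Gaussian $\mathbf g$, with probability at least $1/2$, the numerator is at least $k/4$ and the denominator is at most $4\sqrt{k\ln n}$. The mean $\bar\psi$ of $\psi(\mathbf g)$ therefore satisfies
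$$
\bar\psi\ge\frac1{32}\sqrt{\frac k{\ln n}}>2 .
$$

The vectors $\mathbf g_i$ and $(\mathbf g_i\pm\mathbf g_j)/\sqrt2$, for distinct $i,j\in\mathcal S$, are each Gaussian and independent of $(G)_{\overline{\mathcal S}}$. By (G2), the value of $\psi$ at all of them lies in $[0.9\bar\psi,\,1.1\bar\psi]$, except with probability $m^2e^{-\Omega(k/\ln n)}$. Since $k\ge\gamma m\ln^2n$, the two exceptional probabilities sum to less than $n^{-m}$.

Outside these events, a maximizer of $c_i$ over $\mathcal C|_{\overline{\mathcal S}}$ has $c_i=\psi(\mathbf g_i)\ge0.9\bar\psi>1$. For $j\in\mathcal S\setminus\{i\}$ it satisfies
$$
c_i+|c_j|\le\max_\pm\psi(\mathbf g_i\pm\mathbf g_j)\le1.1\sqrt2\,\bar\psi<1.8\,\bar\psi\le2c_i ,
$$
and so $|c_j|<c_i$. ∎
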